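# Half a flip is a rotation: a short proof of the cluster structure on higher Teichmüller spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Le's theorem that the Fock–Goncharov spaces $(\mathcal A_{G,S},\mathcal X_{G',S})$ form a mapping class group equivariant cluster ensemble. The proof works for every simply connected simple group. A flip moves a lattice path across a square, and the rotation of a triangle moves it across half of the same square. Both follow from one Ptolemy identity.

## 1. Introduction

Let $G$ be a simply connected simple complex group and $G'$ its adjoint group. Let $S$ be a connected oriented surface, with punctures and boundary marked points, that admits an ideal triangulation. Let $\mathcal A_{G,S}$ and $\mathcal X_{G',S}$ be the spaces of decorated twisted local systems and of framed local systems [FG1], and let $\mathrm{pr}:\mathcal A_{G,S}\to\mathcal X_{G',S}$ be the natural map.

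A *marked triangulation* is an ideal triangulation with a choice, in each triangle, of a corner (the *apex*) and a reduced word for the longest element $w_0$ of the Weyl group. In type $G_2$ we fix one of the two words once and for all.

**Theorem.** Each marked triangulation $T$ determines a seed $\Sigma_T=((x_a),\varepsilon)$ on $\mathcal A_{G,S}$, frozen along the boundary. It also determines functions $X_a$ on $\mathcal X_{G',S}$, one for each mutable index $a$. These have the following properties.

**(a)** The families $(x_a)$ and $(X_a)$ are birational coordinate systems, compatible with the positive structures of [FG1], and $\mathrm{pr}^*X_a=\prod_b x_b^{\varepsilon_{ab}}$.

**(b)** If $T$ and $T'$ have no self-folded triangles, a single sequence of mutations takes $\Sigma_T$ to $\Sigma_{T'}$ and the $X$-coordinates of $T$ to those of $T'$.

**(c)** The pair $(\mathcal A_{G,S},\mathcal X_{G',S})$ is a cluster ensemble, on which the mapping class group acts by cluster transformations.

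Self-folded triangles must be excluded in (b) already for $SL_2$, where the function on the enclosing loop is a product of two cluster variables [FT].

### Previous work

The theorem is due to Fock and Goncharov [FG1] in type $A$ and to Le [Le1] in types $B,C,D$. Le computes the flip and two transpositions of a triangle type by type, using webs. Type $G_2$ is treated in [Le2, Zi].

Goncharov and Shen [GS] proved the theorem, and much more, for all types. They put cluster structures on auxiliary configuration spaces and factor the rotation into "reflection" maps between these spaces. When frozen variables are included, such reflections are only quasi-cluster maps (compare [SW, Proposition 4.11]), so the frozen variables need separate treatment. Gilles [Gi] gave explicit rotations and flips for a power of a Coxeter word, using identities of Fomin–Zelevinsky and Yang–Zelevinsky. He treats the orientation-preserving symmetries of a triangle.

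### What is new

The contribution of this paper is the proof. It has three simplifications.

1. The rotation is obtained from the flip by making two vertices of the quadrilateral coincide. If neighbouring letters alternate in the reduced word, every exchange relation that occurs is exactly a mutation, frozen variables included (Proposition 6). No auxiliary spaces, quasi-cluster maps or further identities for minors are needed.
2. The whole exchange matrix, including the entries between frozen variables that matter for gluing, is given by one Weyl-invariant formula. Each comparison of matrices takes a few lines.
3. The statements about $\mathcal X$ are deduced from those about $\mathcal A$, with no second mutation computation.

Several ideas are borrowed. The labelled chains of flags come from [GS]. The lattice paths are the shuffled words of [BFZ, FG3, SW], and changing the last move of a path is the counterpart of a reflection. Encoding a seed by a two-form goes back to [GSV, FG2] and is used for braid moves in [GLS]. Coxeter words are used in [Le1, Gi].

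The only case distinction is in Section 5, where the word is changed.

### Notation and background

Fix a pinning of $G$, with torus $H$, Borel subgroups $B^\pm$, and unipotent radicals $U=U^+$ and $U^-$. Let $e_i(c)$, $f_i(c)$, $\bar s_i$ be the images of

$$\begin{pmatrix}1&c\\0&1\end{pmatrix},\qquad \begin{pmatrix}1&0\\c&1\end{pmatrix},\qquad \begin{pmatrix}0&-1\\1&0\end{pmatrix}$$

in the $i$-th root subgroup $SL_2$. The $\bar s_i$ satisfy the braid relations, so they define lifts $\bar w$ of Weyl group elements. The element $s_G=\bar w_0^2$ is central, and $s_G^2=1$. Put $h^*=w_0(h^{-1})$ and $\alpha_{i^*}=-w_0\alpha_i$. Then $\bar s_{i^*}\bar w_0=\bar w_0\bar s_i$.

Write $r$ for the rank and $N=\ell(w_0)$. Put $\mathcal A=G/U$ and $\mathcal B=G/B^+$, and let $\mathrm{Conf}_m$ denote $m$-tuples modulo $G$. Put $A_0=\bar w_0^{-1}U$.

We use the following standard description of the two spaces [FG1, §§6, 8]. It involves no cluster structures.

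**(F1)** An ideal $m$-gon in the universal cover of $S$, with a chosen first vertex, gives a map $\mathcal A_{G,S}\to\mathrm{Conf}_m(\mathcal A)$. These maps are compatible with passing to subpolygons. Changing the first vertex applies the twisted shift
$$(A_1,\dots,A_m)\mapsto(A_2,\dots,A_m,s_GA_1).$$
Given a triangulation, $\mathcal A_{G,S}$ is birational to the product of one $\mathrm{Conf}_3(\mathcal A)$ per triangle, fibred over one $\mathrm{Conf}_2(\mathcal A)$ per interior edge.

**(F2)** Ideal polygons likewise give maps $\mathcal X_{G',S}\to\mathrm{Conf}_m(\mathcal B)$. Birationally,
$$\mathrm{Conf}_4(\mathcal B)=\mathrm{Conf}_3(\mathcal B)\times H'\times \mathrm{Conf}_3(\mathcal B),$$
where $H'$ is the torus of $G'$. The space $\mathcal X_{G',S}$ is birational to the product of one $\mathrm{Conf}_3(\mathcal B)$ per triangle and one such $H'$ per interior edge.

**(F3)** These decompositions respect the positive structures. On polygons, the positive structures are given by the charts
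$$(A_0,\ h_0U,\ n_1h_1U,\ n_1n_2h_2U,\ \dots)\quad\text{and}\quad(\bar w_0B^+,\ B^+,\ n_1B^+,\ n_1n_2B^+,\ \dots).$$
Here $h_k\in H$, and each $n_k\in U^-$ is written in Lusztig's birational coordinates $f_{i_1}(c_1)\cdots f_{i_N}(c_N)$ for a reduced word of $w_0$. The second chart is taken modulo simultaneous conjugation by $H$.

## 2. Seeds as two-forms

For nonzero rational functions, put $\{f,g\}=d\log f\wedge d\log g$. This symbol is skew and multiplicative in each argument. Square roots inside it are formal.

A *seed* consists of birational coordinates $x_a$, some of them frozen, multipliers $d_a>0$, and a rational matrix $\varepsilon$ with $d_a\varepsilon_{ab}=-d_b\varepsilon_{ba}$. Given the coordinates and multipliers, the matrix carries the same information as the form
$$\Omega=\tfrac12\sum_{a,b}d_a\varepsilon_{ab}\{x_b,x_a\}.$$
One also requires *integrality*: $\varepsilon_{ab}\in\mathbb Z$ unless both indices are frozen. Mutation makes sense at any integral row and preserves integrality. So we need to check integrality for only one seed in each mutation class.

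**Lemma 1.** Let $x=x_k$ be mutable. Suppose that $\Omega=d_k\{P/Q,x\}+\Omega_0$, where $P,Q$ are coprime monomials in the other variables and $\Omega_0$ does not involve $x$. Then mutation at $k$ replaces $x$ by $x'=(P+Q)/x$ and leaves $\Omega$ unchanged.

*Proof.* The monomials $P$ and $Q$ are the positive and negative parts of row $k$. Since $xx'=Q(1+P/Q)$ and $\{f,1+f\}=0$,
$$\{P/Q,x\}=\{Q/P,x'\}+\{P,Q\}.\tag{1}$$
So rewriting $\Omega$ in the new coordinates negates row and column $k$. It also adds $[\varepsilon_{ak}]_+[\varepsilon_{kb}]_+-[-\varepsilon_{ak}]_+[-\varepsilon_{kb}]_+$ to every other entry $\varepsilon_{ab}$, where $[v]_+=\max(v,0)$. This is matrix mutation. ∎

We also use the formal fact [FG2, §1.2] that the monomials $\hat X_a=\prod_bx_b^{\varepsilon_{ab}}$, for $a$ mutable, obey the $X$-mutation rule
$$\hat X_k'=\hat X_k^{-1},\qquad \hat X_a'=\hat X_a\,\hat X_k^{[\varepsilon_{ak}]_+}(1+\hat X_k)^{-\varepsilon_{ak}}\quad(a\ne k).\tag{2}$$

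Fix a Weyl-invariant inner product on the coroot lattice, and put $d_i=\frac12(\alpha_i^\vee,\alpha_i^\vee)$. The *coordinates* of $h\in H$ are the values $h^{\omega_i}$ of the fundamental weights. For $H$-valued functions, put
$$h\wedge h'=\sum_{i,j}(\alpha_i^\vee,\alpha_j^\vee)\{h^{\omega_i},h'^{\,\omega_j}\}.$$
This pairing is skew, multiplicative in each argument, and invariant under the Weyl group and $*$. It satisfies $h\wedge\alpha_i^\vee(f)=d_i\{h^{\alpha_i},f\}$.

Our building block is
$$\theta(h,h',\tau)=\tfrac12\,(h\wedge h'+h'\wedge\tau+\tau\wedge h)=\tfrac12\,(h/\tau)\wedge(h'/h).$$
We use it when $\tau=\alpha_i^\vee(t)$ and $h,h'$ differ only in their $i$-th coordinates $x,x'$. Put
$$M_i=\prod_{j\neq i}(h^{\omega_j})^{-\langle\alpha_i,\alpha_j^\vee\rangle}.$$
Then $h^{\alpha_i}=x^2/M_i$, and so
$$\theta(h,h',\tau)=d_i\big(\{x,x'\}+\{x'/x,\ t\sqrt{M_i}\}\big).\tag{3}$$

## 3. The seed of a triangle

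### Pairs and steps

Let $\Delta_i$ be the regular function on $G$ with $\Delta_i(n^-hn)=h^{\omega_i}$ for $n^-\in U^-$ and $n\in U$. Put
$$\Delta_i(gU,g'U)=\Delta_i(\bar w_0^{-1}g^{-1}g').$$
A pair $(A,B)$ is *generic* if its underlying flags are opposite, or equivalently if all $\Delta_i(A,B)$ are nonzero. In that case $(A,B)=g(U,\bar w_0hU)$ for a unique $g\in G$ and a unique $h=h(A,B)\in H$. The coordinates of $h$ are the $\Delta_i(A,B)$. Inverting $\bar w_0h$ gives
$$h(B,s_GA)=h(A,B)^*.\tag{4}$$

A *step* $Y\to Y'$ of *type* $i$ and *label* $t\ne0$ is a pair $(Y,Y')=g(U,\bar s_i\alpha_i^\vee(t)U)$.

**Lemma 2 (Ptolemy identity).** For $j\ne i$, the function $\Delta_j$ is unchanged by a step of type $i$ in its second argument or of type $i^*$ in its first. If $Y\to Y'$ has type $i$ and label $t$, and $Z\to Z'$ has type $i^*$ and label $u$, then
$$\Delta_i(Z,Y)\,\Delta_i(Z',Y')=\Delta_i(Z',Y)\,\Delta_i(Z,Y')+tu\prod_{j\ne i}\Delta_j(Z,Y)^{-\langle\alpha_i,\alpha_j^\vee\rangle}.$$

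*Proof.* For $j\neq i$, the function $\Delta_j$ on $G$ is invariant on both sides under the $i$-th $SL_2$. This gives the first claim.

For a suitable $z\in G$, the values of $\Delta_i$ on $(Z,Y)$, $(Z,Y')$, $(Z',Y)$, $(Z',Y')$ are
$$\Delta_i(z),\qquad t\,\Delta_i(z\bar s_i),\qquad u\,\Delta_i(\bar s_i^{-1}z),\qquad tu\,\Delta_i(\bar s_i^{-1}z\bar s_i).$$
By density we may assume $z\in U^-HU$. Factors in the unipotent radicals of the two $i$-th minimal parabolic subgroups do not affect these values. So we may take $z=f_i(a)\,h\,e_i(b)$. With $x=h^{\omega_i}$, the four values are then $x$, $txb$, $uax$ and $tu(axb+M_i/x)$. ∎

This is the simplest case of [FZ, Theorem 1.17].

### Chains

Let $\mathbf i=(i_1,\dots,i_N)$ be a reduced word for $w_0$. Put $v_k=s_{i_1}\cdots s_{i_k}$ and $\beta_k=v_{k-1}\alpha_{i_k}$. The $\beta_k$ list the positive roots.

Given a generic pair $(B,C)=g(U,\bar w_0hU)$, put
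$$t_k=\begin{cases}\Delta_{j^*}(B,C)&\text{if }\beta_k=\alpha_j,\\ 1&\text{if $\beta_k$ is not simple,}\end{cases}\qquad \tau_k=\alpha_{i_k}^\vee(t_k),\qquad b_k=\beta_k^\vee(t_k),$$
and
$$Y_k=g\,\bar s_{i_1}\tau_1\cdots\bar s_{i_k}\tau_k\,U=g\,(b_1\cdots b_k)^{-1}\bar v_k\,U.\tag{5}$$
Since $b_1\cdots b_N=h^*$, this is a chain of steps $B=Y_0\to\dots\to Y_N=C$, with types $i_k$ and labels $t_k$.

### The seed

Consider a triple $(A,B,C)$ with apex $A$ and word $\mathbf i$. Take the chain along the *base* $BC$ and put $h_k=h(A,Y_k)$. By Lemma 2, $h_{k-1}$ and $h_k$ differ only in coordinate $i_k$.

The cluster consists of the $N+2r$ functions
$$\Delta_j(A,B),\qquad \Delta_j(B,C),\qquad \Delta_{i_k}(A,Y_k).$$
It contains the $r$ coordinates of each of the three sides, and these are frozen. A value of $\Delta_j$ has multiplier $d_j$. In particular, a label $t_k\ne1$ has multiplier $d_{i_k}$. The form is
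$$\Omega=\sum_{k=1}^N\theta(h_{k-1},h_k,\tau_k)-\kappa,\qquad\kappa=\tfrac12\sum_{k<l}b_k\wedge b_l.\tag{6}$$
For another apex, first apply the twisted shift.

For a marked triangulation $T$, define $\Sigma_T$ by taking the union of the clusters and the sum of the forms, and unfreezing the interior edges. By (4), adjacent triangles assign the same variables to their common edge.

A *fan* is a marked triangulation of a polygon in which the first vertex is the apex of every triangle.

**Lemma 3.** For a fan, $\Sigma_T$ is an integral seed, and its cluster is a positive chart on $\mathrm{Conf}_m(\mathcal A)$. The $\hat X_a$ descend to $\mathrm{Conf}_m(\mathcal B)$ and form a positive chart there.

*Proof.* Concatenate the chains to obtain $Y_0\to\dots\to Y_L$, where $L=(m-2)N$. Put $h_k=h(A,Y_k)$, and normalize so that $A=A_0$ and $Y_0=h_0U$.

A step of type $i$ and label $t$ from $nhU$, where $n\in U^-$, ends at
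$$nh\,e_i(a)\bar s_i\alpha_i^\vee(t)U=n\,f_i(h^{-\alpha_i}/a)\,h\,\alpha_i^\vee(at)U$$
for some $a$. Here $a\neq0$ when the new flag is opposite to $A$. By induction,
$$Y_k=f_{i_1}(c_1)\cdots f_{i_k}(c_k)\,h_kU,\qquad c_k=\frac{t_kM_{i_k}}{xx'},\tag{7}$$
where $x,x',M_{i_k}$ refer to step $k$, as in (3).

Thus the positive coordinates of (F3), namely the $c_k$ and the coordinates of $h_0,h_N,\dots,h_L$, are Laurent monomials in the cluster. Both lists have $L+(m-1)r$ members. So the cluster is a coordinate system. The monomial map between the two lists is birational, and therefore has a monomial inverse.

A mutable variable $x$ is the $i$-th coordinate of $h_k,\dots,h_{l-1}$, where $k<l$ are consecutive steps of type $i$. The terms of $\Omega$ containing $x$ come from step $k$, the intermediate steps, and step $l$. Their sum is
$$\tfrac12\Big(\frac{h_{k-1}}{\tau_k}\cdot\frac{h_k}{h_{l-1}}\cdot\frac{\tau_l}{h_l}\Big)\wedge\alpha_i^\vee(x)=d_i\{c_l/c_k,\,x\},$$
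because $c_k^2=t_k^2(h_{k-1}h_k)^{-\alpha_i}$. Hence $\hat X=c_l/c_k$.

By (7), this row of $\varepsilon$ is integral. So is the corresponding column, because $d_i\langle\alpha_i,\alpha_j^\vee\rangle=d_j\langle\alpha_j,\alpha_i^\vee\rangle$.

Finally, conjugation by $H$ rescales all the $c_k$ of one type by a common factor, independently for each type. So the ratios $c_l/c_k$ are coordinates on the chart (F3) of $\mathrm{Conf}_m(\mathcal B)$. ∎

By (F1), the cluster of every marked triangulation is therefore a coordinate system.

## 4. The flip and the rotation

Take a quadruple $(D,A,B,C)$ and two chains:

- $B=Y_0\to\dots\to Y_N=C$, with word $\mathbf i$ and labels $t_q$;
- $D=Z_0\to\dots\to Z_N=A$, with word $\mathbf j^*=(j_1^*,\dots,j_N^*)$ and labels $u_p$.

Let $\kappa$ and $\kappa'$ be their correction terms in (6). Put $h_{p,q}=h(Z_p,Y_q)$ and $\sigma_p=\alpha_{j_p}^\vee(u_p)$.

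Consider lattice paths that start at $(N,0)$, pass only through generic pairs, and use two kinds of moves.

| Move | Colour | Weight |
|---|---|---|
| $Y$-move $(p,q-1)\to(p,q)$ | $i_q$ | $\theta(h_{p,q-1},h_{p,q},\tau_q)$ |
| $Z$-move $(p,q)\to(p-1,q)$ | $j_p$ | $\theta(h_{p-1,q},h_{p,q},\sigma_p)$ |

A move of colour $i$ changes only the $i$-th coordinate of $h_{p,q}$. The *variables* of a path are the coordinates of $h_{N,0}$ and the one new coordinate created by each move. An $i$-th coordinate is said to have colour $i$. Let $\Theta(\pi)$ be the sum of the weights along a path $\pi$.

**Lemma 4.** Interchange a $Y$-move and an adjacent $Z$-move.

1. If their colours differ, neither the variables nor $\Theta$ change.
2. Suppose both have colour $i$, with labels $t,u$. Let $x_-,x,x_+$ be the three successive $i$-th coordinates, and put
$$P=x_-x_+,\qquad Q=tuM_i.$$
The terms of $\Theta$ containing $x$ sum to $\pm d_i\{P/Q,x\}$. If $P+Q\neq0$, the interchange replaces $x$ by $x'=(P+Q)/x$ and preserves $\Theta$.

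*Proof.* In case 1, the two moves multiply the current element $h$ by factors $a$ and $a'$ that do not depend on their order. Twice the total weight is, in the two orders,
$$(h/\tau)\wedge a-(ha/\sigma)\wedge a'\qquad\text{and}\qquad-(h/\sigma)\wedge a'+(ha'/\tau)\wedge a.$$
These are equal.

In case 2, Lemma 2 gives $xx'=P+Q$. Say that $x$ is the middle variable when the $Y$-move comes first. By (3), the total weights in the two orders are $d_i$ times
$$\{P/Q,x\}-\{x_-,t\sqrt{M_i}\}-\{x_+,u\sqrt{M_i}\}$$
and
$$\{Q/P,x'\}+\{x_-,u\sqrt{M_i}\}+\{x_+,t\sqrt{M_i}\}.$$
These are equal by (1). ∎

**Proposition 5 (flip).** Mark both triangulations of a quadrilateral so that the bases are $BC$ and $DA$, with words $\mathbf i$ and $\mathbf j^*$. Then the two seeds are mutation equivalent.

*Proof.* To a path $\pi$ from $(N,0)$ to $(0,N)$, attach the form $\Theta(\pi)-\kappa-\kappa'$. As its cluster, take the variables of $\pi$ together with those of the two bases.

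By (4), the path through $(N,N)$ gives the seed with diagonal $AC$, and the path through $(0,0)$ gives the seed with diagonal $BD$. These paths are connected by interchanges. In Lemma 4, the monomial $P$ involves only path variables of colour $i$, and $Q$ involves none. So $P$ and $Q$ are coprime, and by Lemma 1 each interchange is trivial or a mutation. ∎

Call a reduced word *alternating* if, between any two occurrences of a letter, every Dynkin neighbour of that letter occurs.

Alternating words for $w_0$ exist. Split the Dynkin diagram into two sets of pairwise nonadjacent nodes and list the two sets alternately. When the number of blocks equals the Coxeter number, the result is a reduced word for $w_0$ [Bo, Ch. V, §6, Exercise 2]. The words used in [Le1] are also alternating.

**Proposition 6 (rotation).** Let $\mathbf i$ be alternating. On $\mathrm{Conf}_3(\mathcal A)$, the seed with apex $A$ and word $\mathbf i$ is mutation equivalent to the seed with apex $B$ and word $\mathbf i^*$.

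*Proof.* Take $D=s_GC$ and $\mathbf j=\mathbf i$. Use paths with $N$ moves. These go from $(N,0)$ to a diagonal point $(k,k)$. Put $\delta_k=h_{k,k}$ and $b_k'=\beta_k^\vee(u_k)$.

*Step 1: the diagonal is frozen.* Let $i=i_k$. The chain
$$Y_k\to\dots\to Y_N=s_GZ_0\to\dots\to s_GZ_{k-1}$$
has only $N-1$ steps, so the pair $(Z_{k-1},Y_k)$ is not generic. Suppose inductively that $(Z_{k-1},Y_{k-1})$ is generic. Then $\Delta_j(Z_{k-1},Y_k)\ne0$ for $j\neq i$, and therefore $\Delta_i(Z_{k-1},Y_k)=0$.

One term of the Ptolemy identity thus vanishes. What remains says that $(Z_k,Y_k)$ is generic and that
$$\delta_k=s_i(\delta_{k-1})\,\tau_k\sigma_k.\tag{8}$$
Since $\delta_0=h(B,C)^*=\prod_lb_l$, it follows that
$$v_k(\delta_k)=\prod_{l>k}b_l\Big/\prod_{l\le k}b_l'.\tag{9}$$
The coroot $v_k^{-1}\beta_l^\vee$ is positive for $l>k$ and negative for $l\le k$. Consequently:

> $(\dagger)$ The coordinates of $\delta_k$ are monomials, with nonnegative exponents, in the labels $t_l$ for $l>k$ and $u_l$ for $l\le k$. These are the labels of the moves that a path ending at $(k,k)$ does not make.

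*Step 2: changing the last move.* From $(k,k-1)$, a path can end with a $Y$-move or with a $Z$-move. Both have colour $i=i_k$. With $h=h_{k,k-1}$, the first weight minus the second is
$$\eta_k=\tfrac12\Big(h\wedge\frac{\delta_{k-1}\delta_k}{\tau_k\sigma_k}+\delta_k\wedge\tau_k+\delta_{k-1}\wedge\sigma_k\Big).$$
By (8), the fraction equals $\delta_{k-1}\,s_i(\delta_{k-1})=h\,s_i(h)$. Moreover $h\wedge s_i(h)=s_i(h)\wedge h$ by invariance, so the first term vanishes.

Apply $v_k$ to the second term and $v_{k-1}$ to the third. By (9),
$$2\eta_k=\sum_{l>k}b_k\wedge b_l-\sum_{l\le k}b_k\wedge b_l'+\sum_{l\ge k}b_l\wedge b_k'-\sum_{l<k}b_l'\wedge b_k'.$$
So $\eta_k$ involves only frozen variables. When we sum over $k$, the mixed terms cancel, leaving
$$\sum_k\eta_k=\kappa-\kappa'.\tag{10}$$

Call a variable of a path *inner* if it is created by one move and replaced by a later one. To a path $\pi$ ending at $(k,k)$, attach the cluster consisting of its inner variables and the $3r$ frozen variables, and the form
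$$\Theta(\pi)-\kappa+\sum_{l>k}\eta_l.$$
Changing the last move changes neither the cluster nor the form. The path made of $Y$-moves gives the seed with apex $A$ and word $\mathbf i$. By (4) and (10), the path made of $Z$-moves gives the seed with apex $B$ and word $\mathbf i^*$.

*Step 3: interchanges are mutations.* We pass from the first of these paths to the second by repeatedly turning the last move into a $Z$-move and carrying it past the remaining $Y$-moves. By Lemmas 1 and 4, it suffices to show that $P$ and $Q$ are always coprime monomials in the current cluster. This also gives $P+Q\ne0$, so every new pair is generic.

Let the path end at $(k,k)$. Suppose the two interchanged moves have indices $q\le k<p$ and the same colour $i=i_q=i_p$. The colours of the later moves are exactly $i_{q+1},\dots,i_{p-1}$. Since $\mathbf i$ is alternating, these include every neighbour of $i$. Hence every factor of $M_i$ is replaced later, so it is an inner variable or a variable of $AB$. The same is true of $x_-$.

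If $x_+$ is inner, then $P$ and $Q$ are coprime as in Proposition 5. Otherwise $x_+$ is a coordinate of $\delta_k$. By $(\dagger)$ it is then a monomial in labels other than $t_q$ and $u_p$. So $P=x_-x_+$ and $Q=t_qu_pM_i$ are again coprime monomials. ∎

If the letter $i$ occurs $n_i$ times in $\mathbf i$, this rotation takes $\sum_i\binom{n_i}2$ mutations. The flip with $\mathbf j=\mathbf i$ takes $\sum_in_i^2$.

## 5. Changing the word

**Proposition 7.** All markings of a triangle give mutation equivalent seeds.

*Proof.* By Proposition 6 we may fix the apex. In type $G_2$ the fixed word is alternating and $\mathbf i^*=\mathbf i$, so there is nothing more to prove. In the other types, any two reduced words are connected by braid moves of length $2$, $3$ or $4$. Consider one such move $iji\ldots\to jij\ldots$, starting after position $k$.

The roots $\beta_l$ in this window are the images under $v_k$ of the positive roots of a rank-two system, and the move reverses their order. Only $v_k\alpha_i$ and $v_k\alpha_j$ can be simple. So the labels change from $(t,1,\dots,1,u)$ to $(u,1,\dots,1,t)$, where $t$ or $u$ may equal $1$. By (5), the flags outside the interior of the window do not change.

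Only one term of $-\kappa$ changes, namely $-\frac12(\alpha_i^\vee,\alpha_j^\vee)\{t,u\}$, and it changes sign. Coordinates of colours other than $i,j$ are constant in the window. Their contributions to (3) telescope and are the same for both words, so we omit them. Let $\Omega_{\rm loc}$ be the sum of the remaining weights in the window and this term of $-\kappa$.

For a move of length $2$, neither the cluster nor $\Omega_{\rm loc}$ changes.

Otherwise, the root subgroups for $i,j$ generate $K=SL_3$ or $K=Sp_4$. In the second case take $\alpha_i$ short, and embed $K$ in $SL_4$ so that $e_i(c)=e_1(c)e_3(c)$ and $e_j(c)=e_2(c)$, and likewise for $f_i,f_j$. Rescale the inner product so that $d_j=1$.

Take $A=A_0$ and $Y_k=gU$, with the representative given by (5). As in Lemma 2, the Gauss decomposition of $g$ lets us replace $g$ by an element of $K$ when computing $\Delta_i$ and $\Delta_j$ in the window. Write $[a]$ for the entries of its first row and $[ab]$ for the minors of its first two rows. Let $x_0,y_0$ be the coordinates of colours $i,j$ at the start of the window, and $x_1,y_1$ those at its end. Thus $x_0=[1]$ and $y_0=[12]$. Formula (5) gives the following values.

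| $K$ | $x_1$ | $y_1$ | Inside $iji\ldots$ | Inside $jij\ldots$ |
|---|---|---|---|---|
| $SL_3$ | $u[3]$ | $t[23]$ | $x=t[2]$ | $y'=u[13]$ |
| $Sp_4$ | $t[4]$ | $u[34]$ | $x=t[2]$, $y=t^2[24]$ | $y'=u[13]$, $x'=u[3]$ |

We use the Plücker relations $[b][ac]=[a][bc]+[c][ab]$ for $a<b<c$, and $[13][24]=[12][34]+[14][23]$.

*The case $SL_3$.* Here $xy'=ux_0y_1+tx_1y_0$, and (3) gives
$$\Omega_{\rm loc}=\Big\{\frac{ux_0y_1}{tx_1y_0},x\Big\}+\{t\sqrt{y_0},x_0\}+\{y_0,y_1\}+\{x_1,u\sqrt{y_1}\}+\tfrac12\{t,u\}.$$
So $x\mapsto y'$ is a mutation. By (1), this expression equals
$$\Big\{\frac{tx_1y_0}{ux_0y_1},y'\Big\}+\{u\sqrt{x_0},y_0\}+\{x_0,x_1\}+\{y_1,t\sqrt{x_1}\}+\tfrac12\{u,t\},$$
which is $\Omega_{\rm loc}$ for the word $jij$.

*The case $Sp_4$.* Here $[14]=[23]$. With $z=t[14]$, the Plücker relations read
$$xz=x_0y+tx_1y_0,\qquad yy'=uz^2+t^2y_0y_1,\qquad zx'=x_1y'+tx_0y_1.$$
In (3) we have $d_i=2$, the monomial $M_i$ is the current coordinate of colour $j$, and $M_j$ is the square of the current coordinate of colour $i$. Expanding, and then applying (1) three times, gives
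$$\begin{aligned}
\Omega_{\rm loc}
&=2\Big\{\frac{x_0y}{tx_1y_0},x\Big\}+\Big\{\frac{ux_1^2y_0}{y_1},y\Big\}+\{t^2y_0,x_0\}+\{y_1,ux_1\}+\{t,u\}\\
&=\Big\{\frac{uz^2}{t^2y_0y_1},y\Big\}+2\Big\{\frac{tx_1y_0}{x_0},z\Big\}+\{x_0,x_1^2y_0\}+\{y_1,ux_1\}+\{t,u\}\\
&=2\Big\{\frac{x_1y'}{tx_0y_1},z\Big\}+\Big\{\frac{t^2y_0y_1}{u},y'\Big\}+\{x_0,x_1^2y_0\}+\{y_1,x_1\}+\{u,ty_0\}\\
&=2\Big\{\frac{tx_0y_1}{x_1y'},x'\Big\}+\Big\{\frac{y_0}{ux_0^2y_1},y'\Big\}+\{ux_0,y_0\}+\{x_1,t^2y_1\}+\{u,t\}.
\end{aligned}$$
By Lemma 1, the first three lines show that $x\mapsto z$, $y\mapsto y'$ and $z\mapsto x'$ are successive mutations. The last line is the expansion of $\Omega_{\rm loc}$ for the word $jiji$. ∎

## 6. Surfaces

We need a known topological fact (compare [LF, (6.4)]), and include a proof.

**Lemma 8.** Suppose $S$ is not the once-punctured monogon. Then triangulations without self-folded triangles exist, and any two are connected by flips through such triangulations.

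*Proof.* Call an arc a *noose* if it cuts out a once-punctured monogon. A triangulation has a self-folded triangle exactly when it contains a noose.

Let $E$ be a set of arcs, none a noose, that cuts $S$ into polygons with at least three sides. Call a corner of such a polygon *folded* if its two sides are glued to each other. A diagonal is a noose exactly when it cuts off a folded corner. Two folded corners are never adjacent, so no diagonal from a folded corner is a noose.

In each polygon choose a folded corner, or any corner if none is folded. Every triangulation of the polygon can be flipped to the fan at that corner while creating only diagonals from that corner. So the noose-free triangulations containing $E$ form a nonempty set connected by flips.

Any two ideal triangulations are joined by a sequence of flips $T_0,\dots,T_n$ [FST, Proposition 3.8]. Let $E_k$ be $T_k$ with its nooses removed. Then $E_k\cap E_{k+1}$ is $T_k$ with its nooses and the flipped arc removed. Nooses separate $S$, and the flipped arc borders two different triangles. So the removed arcs form a forest in the dual graph, and both $E_k$ and $E_k\cap E_{k+1}$ cut $S$ into polygons.

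Choose a noose-free triangulation containing each $E_k$. Consecutive choices both contain $E_k\cap E_{k+1}$, so they are connected. ∎

### Proof of (a)

The statement about the $x_a$ follows from Lemma 3, (F1) and (F3).

By Propositions 5 and 7, every marked triangulation of a triangle or quadrilateral is mutation equivalent to a fan. So its seed is integral. By Lemma 3 and (2), its $\hat X_a$ descend to a positive chart on $\mathrm{Conf}_3(\mathcal B)$ or $\mathrm{Conf}_4(\mathcal B)$.

Now lift $T$ to the universal cover, and let $\tilde\varepsilon$ be the lifted matrix. For a mutable index $a$, choose a lift $\tilde a$. Its row is computed within one triangle, or within the quadrilateral around one edge. Hence $\hat X_{\tilde a}$ is a function of three or four undecorated flags, and it defines a function $X_a$ on $\mathcal X_{G',S}$.

Summing over the lifts of $b$ gives
$$\varepsilon_{ab}=\sum_{\tilde b}\tilde\varepsilon_{\tilde a\tilde b},\qquad \varepsilon_{ba}=\sum_{\tilde b}\tilde\varepsilon_{\tilde b\tilde a}.$$
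This proves integrality and the formula for $\mathrm{pr}^*X_a$.

The $X_a$ in a triangle form a positive chart on its $\mathrm{Conf}_3(\mathcal B)$. Given these, the $X_a$ on an edge and the gluing parameter in $H'$ determine each other by subtraction-free formulas, by the quadrilateral case. So by (F2) the $X_a$ form a positive chart on $\mathcal X_{G',S}$.

### Proof of (b)

By Lemma 8, it suffices to treat two operations, each between triangulations without self-folded triangles: a change of marking in one triangle, and a flip marked as in Proposition 5.

Each takes place in a polygon, and the rest of the form does not involve the variables inside that polygon. The exchange relations pull back to $\mathcal A_{G,S}$. By Lemma 1, they remain mutations provided $P$ and $Q$ remain coprime when sides of the polygon are identified in $S$.

In a triangle that is not self-folded, no sides are identified. In a flip, two adjacent sides lie in a common triangle of $T$ or $T'$, so only opposite sides can be identified. There are two possibilities.

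- Gluing $DA$ to $CB$ identifies labels with labels. Labels occur only in $Q$.
- Gluing $AB$ to $DC$ identifies $\Delta_j(A,B)$ with $\Delta_j(D,C)$. This preserves colours.

So $P$ and $Q$ remain coprime, and $\Sigma_T$ mutates to $\Sigma_{T'}$.

For the $X$-coordinates, take a general point of $\mathcal X_{G',S}$. Decorate its flags on the universal cover arbitrarily, ignoring equivariance. Then $\hat X_{\tilde a}=X_a$ for every lift $\tilde a$.

Perform each mutation of the sequence, say at $k$, at all lifts $\tilde k$ simultaneously. These lifts lie inside different polygons, so the mutations commute. The new variables are nonzero because $X_k\ne-1$ at a general point.

For fixed $\tilde a$, the entries $\tilde\varepsilon_{\tilde a\tilde k}$ sum to $\varepsilon_{ak}$. No two of them have opposite signs, by the coprimality just proved. So the product of the rules (2) over all $\tilde k$ is exactly the $X$-mutation at $k$ for the matrix $\varepsilon$. At the end of the sequence we reach the lifted seed of $T'$, and hence its $X$-coordinates.

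### Proof of (c)

Parts (a) and (b) give a cluster ensemble containing the charts of all marked triangulations without self-folded triangles. The construction is natural under orientation-preserving diffeomorphisms, so the mapping class group permutes these charts. By (b), it acts by cluster transformations. The once-punctured monogon has trivial mapping class group, and there (a) suffices. ∎

## 7. Comparison with Le's formulation

This section is a dictionary and is not used in the proof.

**The functions.** Write $\gamma=v_k\omega_j$ as $\gamma_+-\gamma_-$, where $\gamma_\pm$ are dominant with disjoint supports. By (5),
$$\Delta_j(A,Y_k)=\Delta_j(A,g\bar v_kU)\cdot\big(h(B,C)^*\big)^{\gamma_-}.$$
This function is homogeneous of weight $(\omega_j^*,\gamma_+,\gamma_-^*)$. On the slice $h(B,C)=1$ it is a generalized minor of [BFZ]. These two properties determine it.

Le's face functions are the extensions of the same minors with the same weights. His apex is the third flag. Up to $*$, his words are $(n,\dots,1)^n$ in types $B_n,C_n$ and $(n,n',n-1,\dots,1)^n$ in type $D_{n+1}$, where $n,n'$ are the spin nodes. The terms (3) give the arrows of his quiver, and $\kappa$ gives the dashed arrows among his vertices $y_k$.

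**The six seeds of a triangle.** Let $\iota$ be conjugation by the element of $H'$ on which every simple root equals $-1$. It fixes $H$ and inverts each $\bar s_i$. So $Y\to Y'$ is a step exactly when $\iota Y'\to\iota Y$ is a step with the same type and label.

Consequently the reflection $(A,B,C)\mapsto(\iota C,\iota B,\iota A)$ reverses the chain, keeps the cluster, and negates (6). A transposed seed with its arrows reversed is therefore the seed of the reversed word. Proposition 7 thus includes all of Le's $S_3$ symmetries.

**Duality and quantization.** By (3) and (6), transposing the Cartan matrix replaces $\varepsilon_{ab}$ by $-\varepsilon_{ba}$. So Langlands dual groups have Langlands dual seeds. As in [Le1], part (c) is the input required for the equivariant quantization of $\mathcal X_{G',S}$ by the formalism of [FG2].
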